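\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6in,textheight=8.5in,centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Mal}{Mal'tsev}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\pr}{\operatorname{pr}}
\begin{document}
\title[Automatic constraints by coordinate deletion]{Automatic constraints with few subpowers\\ by coordinate deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalampakas proved that constraints described by nondeterministic finite automata can be solved in polynomial time when they share an edge polymorphism, and that compact representations of the solution relation and its projections can be computed. We give a short self-contained proof. One recursion, verified directly from the edge identities, extends an assignment of a prefix of the coordinates. Deleting a coordinate and imposing an equality then each reduce to trying all values of one variable. The proof uses neither the few-subpowers algorithm nor its generation theorem, and it includes the Mal'tsev case with the domain and operation given as input. It also applies to context-free constraints, and for an $\ell$-edge operation the exponent of the running time is $O(\ell)$.
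\end{abstract}
\maketitle

\section{Introduction}

A small automaton can accept exponentially many words of one length, so a constraint given by an automaton cannot in general be expanded into a list of tuples. Bulatov, Gong, Khoussainov, and Wang studied such constraints and asked whether a \Mal\ polymorphism makes them tractable \cite{BGKW2026}. Kalampakas answered this question and proved more \cite[Theorems~3.7 and~4.5]{Kal2026}. Any fixed edge polymorphism suffices, and compact representations of the solution relation and its ordered projections can be found in polynomial time. In the \Mal\ case, the domain and the operation may be part of the input.

That proof, the only one we know, builds on the algorithms of Bulatov and Dalmau \cite{BD2006}, Dalmau \cite{Dalmau2006}, and Idziak, Markovi\'c, McKenzie, Valeriote, and Willard \cite{IMMVW2010}. It extracts fork witnesses from the synchronous square of each automaton and develops products and projections of compact representations. For edge operations it imports three results from \cite{IMMVW2010}: the construction of derived terms, the generation theorem, and the procedure Next, which in turn relies on procedures for closing projections and fixing values. The \Mal\ statement receives a separate proof. Dyer and Richerby \cite{DR2013} and, recently, Lagerkvist \cite{Lag2026} have streamlined the underlying algorithm for explicitly listed \Mal\ constraints, but they do not treat general edge operations.

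We prove both statements at once, using only the edge identities. The argument concerns a single task, that of extending a partial assignment to a tuple of a relation. We store the answers to polynomially many such queries in a table. From the table, one recursion answers every query that assigns a prefix of the coordinates (Lemma~\ref{lem:prefix}). If a coordinate is deleted from the order, a prefix of the new order is a prefix of the old one with at most one gap. We can therefore rebuild the table by trying every value in the gap. After the unassigned coordinates have been deleted in turn, any query is a prefix query (Lemma~\ref{lem:delete}). An equality is then imposed by trying every common value and rebuilding the table again.

Thus we construct no derived terms, close no set of tuples under the operation, and form no product of automata. Two extensions come with the proof. Automata are used only to answer extension queries, so they can be replaced by other descriptions, such as context-free grammars. This responds to a question in \cite[Section~8]{Kal2026}. Also, the exponent of the running time is linear in the arity of the edge operation, which answers a question in \cite[Section~1]{Lag2026}.

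Several ingredients are borrowed. Lemma~\ref{lem:prefix} adapts the generation argument of \cite{Berman2010,IMMVW2010}, which combines \Mal\ sifting with Baker--Pixley interpolation \cite{BP1975}. Bulatov, Mayr, and Szendrei showed that this argument can avoid minority pairs \cite{BMS2019}. Our version is short because forks are stored at every witness of a small projection. Moving a fork to a chosen tuple is a standard step \cite{BD2006,DR2013,Lag2026}, and so is writing a conjunction as a product followed by equalities \cite{Brady,Kal2026}. Layered reachability for regular constraints appears in \cite{Pesant2004} and is used in \cite{Kal2026}. Thorstensen uses extension tests for global constraints in the study of structural tractability \cite{Thor2015}. The step that we have not seen in this setting is coordinate deletion. It is analogous to base change for permutation groups \cite{Seress2003}.

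\section{Regular constraints and extension queries}\label{sec:regular}

Let $D$ be a nonempty set of finite size $d$, and write $[n]=\{1,\ldots,n\}$. Operations on $D$ are applied to tuples coordinatewise. For $\ell\geq2$, an \emph{$\ell$-edge operation} is a map $e:D^{\ell+1}\to D$ such that
\begin{align}
 e(x,x,y,y,\ldots,y)&=y,\label{eq:E1}\\
 e(x,y,x,y,\ldots,y)&=y,\label{eq:E2}\\
 e(y,y,y,\ldots,x,\ldots,y)&=y,\label{eq:E3}
\end{align}
where the single $x$ in~\eqref{eq:E3} occupies any one of the last $\ell-2$ places. A \emph{\Mal\ operation} satisfies $p(x,y,y)=p(y,y,x)=x$, and it yields the $2$-edge operation $e(x,y,z)=p(y,x,z)$. Being closed under $e$ is preserved by taking products, projecting, and requiring two coordinates to be equal.

An \emph{instance} $\mathcal I$ has a finite ordered set $V$ of variables and constraints $(\mathbf v_j,R_j)$ for $j\in[q]$, where $\mathbf v_j\in V^{r_j}$ and $R_j\subseteq D^{r_j}$. Its solution relation $\Sol(\mathcal I)$ consists of all $h\in D^V$ with $h(\mathbf v_j)\in R_j$ for every $j$. For a \emph{boundary list} $\mathbf b\in V^k$, put
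\[
 \Sol_{\mathbf b}(\mathcal I)=\{h(\mathbf b):h\in\Sol(\mathcal I)\}\subseteq D^k.
\]
Scopes and boundary lists are written out, and they may be empty or contain repetitions. The instance is \emph{automatic} if each $R_j$ is given as $L(M_j)\cap D^{r_j}$ for an NFA $M_j$, which we may take to be epsilon-free. If $M_j$ has state set $Q_j$ and transition set $\Delta_j$, the size of the instance is $N=|V|+\sum_j(1+r_j+|Q_j|+|\Delta_j|)$.

The next definition specifies the required output. It is not needed until Theorem~\ref{thm:main}.

\begin{defi}\label{def:rep}
A set $S\subseteq D^k$ has the \emph{fork} $(i,a,b)$ if some $u,v\in S$ agree before position $i$ and have $u_i=a$ and $v_i=b$. Let $S$ be $e$-closed, and let $p$ be a term operation of $e$ with $p(x,y,y)=x$. A subset $F\subseteq S$ is an \emph{edge representation} of $S$ if $\pr_J(F)=\pr_J(S)$ whenever $|J|<\ell$, and $F$ has every fork $(i,a,b)$ of $S$ with $p(a,a,b)=b$. It is \emph{compact} if
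\[
 |F|\leq 2kd^2+\sum_{s<\ell}\binom ks d^s.
\]
A subset having all the forks of $S$ is a \emph{frame}.
\end{defi}

In \cite[Definition~4.1]{Kal2026}, $p$ is one particular derived term, and the pairs with $p(a,a,b)=b$ are called minority pairs. Our output will be an edge representation for every choice of $p$ at once, so we never need to construct that term.

\begin{defi}
A \emph{query} to $R\subseteq D^n$ is a set of conditions $t_i=a$, called \emph{pins}, with $i\in[n]$ and $a\in D$. An \emph{answer} is a tuple $t\in R$ satisfying all the pins, or the symbol $\bot$ if there is no such tuple. For $X\subseteq[n]$, an \emph{$X$-prefix query} consists of one pin on each coordinate of an initial segment of $X$.
\end{defi}

\begin{lem}[Automaton queries]\label{lem:nfa}
A query to $L(M)\cap D^r$ can be answered in time polynomial in $r$, $d$, and the size of the NFA $M$.
\end{lem}
\begin{proof}
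Take copies $0,\ldots,r$ of the state set. Join copy $i-1$ to copy $i$ by the transitions whose letter satisfies all pins on coordinate $i$. The tuples satisfying the query are the labels of paths from an initial state in copy $0$ to an accepting state in copy $r$. Search for such a path.
\end{proof}

\section{Edge operations and query tables}\label{sec:tables}

In this section $e$ is an $\ell$-edge operation, given by its list of values, and $R\subseteq D^n$ is $e$-closed. Put $K=(n+1)(d+1)$. The constants in all exponents $O(\ell)$ are absolute.

\begin{defi}\label{def:table}
For $X\subseteq[n]$, an \emph{$X$-table} for $R$ stores the following answers.
\begin{enumerate}
\item[(a)] An answer to each query with fewer than $\ell$ pins. The tuples among these answers are the \emph{anchors}.
\item[(b)] For each anchor $z$, each $i\in X$, and each $b\in D$, an answer $z[i,b]$ to the $X$-prefix query
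\[
 t_j=z_j\quad(j\in X,\ j<i),\qquad t_i=b.
\]
\end{enumerate}
An $[n]$-table is called a \emph{full table}.
\end{defi}

A table has at most $(nd+1)^{\ell-1}(1+nd)\leq K^\ell$ entries. Any method of answering queries to $R$ will fill it in, first part~(a) and then part~(b). The stored tuples always have all $n$ coordinates, whatever $X$ is.

\begin{lem}[Prefix queries]\label{lem:prefix}
Given an $X$-table for $R$, any $X$-prefix query can be answered in time $K^{O(\ell)}$.
\end{lem}
\begin{proof}
Only the order within $X$ matters, so renumber the coordinates to make $X$ an initial segment of $[n]$. Let the query be $t_1=w_1,\ldots,t_m=w_m$. For $m=0$ the answer is stored. For $m\geq1$, first compute an answer $c$ for the first $m-1$ pins, and return $\bot$ if $c=\bot$. Otherwise put
\[
 b=e(w_m,w_m,c_m,w_m,\ldots,w_m).
\]

For $I\subseteq[m-1]$ we recursively define a tuple $t^I\in R$ that agrees with $w$ on $I\cup\{m\}$, and we return $t^{[m-1]}$. If a table entry consulted along the way is $\bot$, we return $\bot$ instead. When $|I|\leq\ell-2$, read $t^I$ from part~(a). Otherwise let $J=\{j_1,\ldots,j_{\ell-2}\}$ consist of the $\ell-2$ largest elements of $I$. Take the anchor $z=t^J$ and the entry $u=z[m,b]$, and set
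\begin{equation}\label{eq:step}
 t^I=g\bigl(u,g(z,c)\bigr),\qquad\text{where}\quad
 g(x,y)=e\bigl(x,z,y,t^{I\setminus\{j_1\}},\ldots,t^{I\setminus\{j_{\ell-2}\}}\bigr).
\end{equation}

This tuple lies in $R$. If $x$ agrees with $z$ on $I$ and $y$ agrees with $w$ on $I$, then $g(x,y)$ agrees with $w$ on $I$. Indeed, at $i\in I\setminus J$ its value is $e(z_i,z_i,w_i,\ldots,w_i)=w_i$ by~\eqref{eq:E1}. At $i\in J$, every argument except possibly $t^{I\setminus\{i\}}$ has value $w_i$, so~\eqref{eq:E3} applies. Using this observation twice shows that $t^I$ agrees with $w$ on $I$. At coordinate $m$, both $u$ and $g(z,c)$ have value $b$, so~\eqref{eq:E2} gives
\[
 t^I_m=e(b,w_m,b,w_m,\ldots,w_m)=w_m.
\]

To justify the answer $\bot$, suppose that some $h\in R$ satisfies the query. Then $h$ satisfies each query consulted in part~(a). For each anchor $z$ used in~\eqref{eq:step}, the tuple $e(h,z,c,z,\ldots,z)\in R$ has value $b$ at $m$. Before $m$ it agrees with $z$ by~\eqref{eq:E2}, since $h$ and $c$ agree there. Hence $z[m,b]\neq\bot$, and no consulted entry is $\bot$.

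Finally, whenever~\eqref{eq:step} is used, $I\setminus J$ is an initial segment $[i]$. This holds for $I=[m-1]$, and removing an element of $J$ from $I$ changes that segment to $[i-1]$. Such a set $I$ is determined by its $\ell-1$ largest elements. If each $t^I$ is computed only once, then~\eqref{eq:step} is used at most $n^{\ell-1}$ times for each prefix length.
\end{proof}

For a \Mal\ operation $J$ is empty, and~\eqref{eq:step} is the familiar correction $p(z,u,c)$. The passage from prefix queries to all queries needs no further algebra.

\begin{lem}[Coordinate deletion]\label{lem:delete}
Given a full table for $R$, any query can be answered in time $K^{O(\ell)}$.
\end{lem}
\begin{proof}
Suppose we have an $X$-table, and let $X'=X\setminus\{i\}$ for some $i\in X$. An $X'$-prefix query that pins no coordinate beyond $i$ is already an $X$-prefix query. Any other $X'$-prefix query becomes one when a pin $t_i=a$ is added, and we can try every $a\in D$. So at most $d$ calls to Lemma~\ref{lem:prefix} answer any $X'$-prefix query. Keeping part~(a) and recomputing part~(b), we obtain an $X'$-table with at most $dK^\ell$ calls.

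Now take any query. If it gives one coordinate two different values, return $\bot$. Otherwise let $Y$ be its set of pinned coordinates. Starting from a copy of the full table, delete the coordinates outside $Y$ one at a time. This produces a $Y$-table, and the query is a $Y$-prefix query. In total we call Lemma~\ref{lem:prefix} at most $ndK^\ell+1$ times.
\end{proof}

\section{Solution relations and compact representations}\label{sec:main}

We first solve instances whose relations are accessible only through queries.

\begin{prop}[Conjunction]\label{prop:conj}
Let $\mathcal I$ be an instance with $e$-closed relations $R_1,\ldots,R_q$, and put $n=|V|+\sum_jr_j$ and $K=(n+1)(d+1)$. After at most $K^\ell$ queries to each $R_j$ and $(q+1)K^{O(\ell)}$ further steps, any query to $\Sol(\mathcal I)$ can be answered in time $K^{O(\ell)}$.
\end{prop}
\begin{proof}
Start with the $e$-closed relation $R=D^V\times R_1\times\cdots\times R_q\subseteq D^n$. A query to this product splits into one query to each factor, so we can fill in a full table for it.

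Let $R'=\{t\in R:t_\alpha=t_\beta\}$, which is again $e$-closed. To answer a query to $R'$, add the pins $t_\alpha=a$ and $t_\beta=a$ and query $R$, trying every $a\in D$. Thus at most $dK^\ell$ calls to Lemma~\ref{lem:delete} give a full table for $R'$, which replaces the table for $R$.

In this way, equate each coordinate of each factor $R_j$ with the variable in the corresponding position of $\mathbf v_j$. After these at most $n$ updates, we have a full table for a relation whose projection to $V$ is $\Sol(\mathcal I)$. Answer a query to $\Sol(\mathcal I)$ by applying Lemma~\ref{lem:delete} to this table and restricting the result to $V$.
\end{proof}

\begin{thm}[Automatic constraints with an edge polymorphism]\label{thm:main}
Suppose we are given $D$, an $\ell$-edge operation $e$ on $D$, an automatic instance $\mathcal I$ whose relations are promised to be $e$-closed, and a boundary list $\mathbf b$ of length $k$. In time $(N+k+d+1)^{O(\ell)}$ one can decide satisfiability and compute compact edge representations of $\Sol(\mathcal I)$ and $\Sol_{\mathbf b}(\mathcal I)$.

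If $e$ comes from a \Mal\ operation, the time is polynomial in $N$, $k$, and $d$, and the representations are frames. The frame for a relation of arity $k\geq1$ has at most $2kd^2$ tuples.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:nfa} and Proposition~\ref{prop:conj}, we can answer queries to $\Sol(\mathcal I)$. The empty query decides satisfiability. We can also answer queries to $S=\Sol_{\mathbf b}(\mathcal I)$, by reading a pin on position $i$ as a pin on the $i$th variable of $\mathbf b$. It suffices to represent $S$, since $\mathbf b$ may list all of $V$.

For each assignment of fewer than $\ell$ positions, put its answer into $F$, omitting $\bot$. This gives the required projections, and it gives $F=S$ when $k=0$. Next, for each tuple $z$ chosen for a single pin $t_i=a$, and each $b\neq a$, query the prefix $(z_1,\ldots,z_{i-1},b)$ and add any tuple returned. Then
\begin{equation}\label{eq:size}
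 |F|\leq kd(d-1)+\sum_{s<\ell}\binom ks d^s,
\end{equation}
and the same expression bounds the number of queries.

Let $p$ be as in Definition~\ref{def:rep}, and let $u,v\in S$ witness a fork $(i,a,b)$ with $p(a,a,b)=b$. Since $u_i=a$, a tuple $z\in F$ was chosen for the pin $t_i=a$. If $b=a$, the pair $z,z$ witnesses the fork. Otherwise note that $p(z,u,v)\in S$ begins with $(z_1,\ldots,z_{i-1},b)$. So $F$ contains a tuple with this prefix, which witnesses the fork together with $z$. Hence $F$ is a compact edge representation.

In the \Mal\ case $\ell=2$, and we may take $p$ to be the \Mal\ operation. Then $p(a,a,b)=b$ always holds, so $F$ is a frame. For $k\geq1$, the bound~\eqref{eq:size} is $kd^2+1\leq2kd^2$.
\end{proof}

This completes the proof of \cite[Theorems~3.7 and~4.5]{Kal2026}, with the domain and operation allowed as input for every fixed $\ell$. The first corollary below recovers \cite[Corollary~4.6]{Kal2026}. The other two are the extensions mentioned in the introduction.

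\begin{cor}[Comparison and enumeration]
Fix $\ell$. For automatic instances preserved by a given $\ell$-edge operation $e$, inclusion between boundary relations of equal arity is decidable in polynomial time, with a counterexample when it fails. Solutions can be listed with polynomial delay in polynomial space.
\end{cor}
\begin{proof}
To test $S\subseteq S'$, fill in a full table for $S$. The proof of Lemma~\ref{lem:prefix} builds every member of $S$ from the stored tuples using $e$. Since $S'$ is $e$-closed, it is enough to test each stored tuple by a query to $S'$. To list solutions, search the tree of prefixes depth first, entering a node only when its query has an answer other than $\bot$.
\end{proof}

\begin{cor}[Context-free constraints]
Theorem~\ref{thm:main} remains true when context-free grammars replace the automata, with their sizes counted in $N$.
\end{cor}
\begin{proof}
Only Lemma~\ref{lem:nfa} has to be replaced. Convert the grammar to Chomsky normal form and run the Cocke--Younger--Kasami algorithm, allowing at each position every letter that satisfies its pins, as in \cite{QW2006}. A successful parse supplies an answer. At arity zero, test whether the empty word is generated.
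\end{proof}

\begin{cor}[Linear exponent]\label{cor:linear}
Consider an instance with $v\geq1$ variables and $q\geq1$ constraints of arity at most $v$, each given by a list of at most $T\geq1$ tuples. If a given $\ell$-edge operation preserves the relations, the instance can be solved in time $qT(vd+1)^{O(\ell)}$.
\end{cor}
\begin{proof}
Maintain a full table for the solutions of the constraints processed so far, starting with $D^V$. Apply Proposition~\ref{prop:conj} to this relation and the next constraint, so that $n\leq3v$. Queries to the former are answered by Lemma~\ref{lem:delete}, and queries to the latter by scanning its list. Then fill in a full table for the new solution relation.
\end{proof}

The bound on arities can always be met by first removing repeated variables from the scopes. Lagerkvist records the exponent $(\ell+2)^2$ for the algorithm of \cite{IMMVW2010} and asks whether $O(\ell)$ is attainable \cite[Section~1]{Lag2026}. Corollary~\ref{cor:linear} shows that it is.

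\section{Concluding remarks}

The only property of a description used above is that it supports extension queries. This property is also necessary for polynomial-time solvability once singleton constraints are available. A query is then an instance with one further constraint for each pin, and a decision procedure yields an answer by fixing the remaining values in turn. For descriptions that include the singletons and share a fixed edge polymorphism, conjunctions are therefore tractable exactly when queries to single constraints are.

The graphoid recognition theorem \cite[Theorem~6.1]{Kal2026} follows from Theorem~\ref{thm:main} by the encoding given there, with one variable for each vertex. The normal forms for a special family of $3$-edge algebras and the counting example in that paper are separate results, which we have not revisited. We have also not optimized the constant in the exponent. For explicitly listed \Mal\ constraints, the algorithm of \cite{Lag2026} is much faster than ours.

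\end{document}
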